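\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\renewcommand{\hat}{\widehat}

\title{\textbf{A Short Proof of Path-Length Stability for\\ Gradient-Guided Density Peak Clustering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient-guided density peak clustering (GGDPC) moves from a point to the higher-density observation closest to its gradient ascent update. Zhang and Chen proved that the length of the resulting path converges to the length of the population gradient flow, at an explicit rate and uniformly over starting points that may approach the boundary of a basin of attraction. We give a short, self-contained proof of this theorem. The whole path is treated as one approximate solution of the flow equation, and a single Gr\"onwall estimate, integrated over all time, both controls its length and keeps it in the correct basin. The proof needs no derivatives of the length function, no invariant tubes and no analysis of discrete paths near saddle points. It also removes the assumption that the flow is $C^1$-linearizable at the saddles. We then show how the other consistency results for GGDPC follow.
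\end{abstract}

\section{Introduction}

Density peak clustering (DPC; \citealt{RL14}) and quick shift \citep{VS08} arrange a sample into a tree by sending every observation to the closest one of larger estimated density. The paths in this tree are erratic, and it is hard to relate them to the population density. \citet{ZC26} proposed to center the nearest neighbor search at a gradient ascent update, and called the method \emph{gradient-guided density peak clustering} (GGDPC). The central result of their theory, Theorem~8 of their paper, says that the length of a GGDPC path converges to the length of the gradient flow with the same starting point. Their Theorem~7 is the version for a known density.

The difficulty is that the starting point may lie at a vanishing distance $\delta_n$ from the boundary of its basin. Its flow then lingers near a saddle point, where errors grow exponentially. The original proof treats regular regions, saddle neighborhoods and modal neighborhoods separately. It bounds two derivatives of a truncated length function, linearizes the flow at the saddles, and confines the discrete path to a tube. This is done first for a known density and then for an estimated one, in sixteen lemmas.

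\subsection{Main Contributions}

We compare velocities rather than lengths. Let $Y$ be the polygon through a GGDPC path and let $\gamma$ be the gradient flow of the density $p$. The difference of their lengths is at most $\int\norm{Y'-\gamma'}$. Apart from the residual $\norm{Y'-\nabla p(Y)}$, this is controlled by $\int\norm{Y-\gamma}$. The same integral is the nonlinear correction in Gr\"onwall's inequality, so the estimate closes on itself.

\begin{enumerate}[leftmargin=1.5em,label=\textbf{\arabic*.}]
\item \textbf{One estimate for length and basin:} Lemma~\ref{lem:perturb} bounds the length error of any curve in terms of its residual and one number $A(x)$, computed from the largest Hessian eigenvalue along the exact flow from $x$. Applied to the initial pieces of a path, it also shows that the path stays in its basin and does not stall at a saddle.

\item \textbf{Saddles without linearization:} Lemma~\ref{lem:amp} shows that $A(x)\lesssim1/\delta$ at distance $\delta$ from the basin boundary. It concerns only the exact flow, and its only nonelementary input is the stable manifold theorem. We obtain Theorem~\ref{thm:main}, which contains Theorems~7 and~8 of \citet{ZC26} under fewer hypotheses.

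\item \textbf{The other consistency criteria:} Section~\ref{sec:other} treats the modes, adjusted Rand index, dendrogram, graph distance and density waterfall. The proof of Theorem~\ref{thm:main} does not depend on this part.
\end{enumerate}

\subsection{Other Related Work}

To our knowledge, \citet{ZC26} give the only earlier proof of the theorem. We keep their one-step Taylor estimate and their count of the observations near a mode. Lemma~\ref{lem:count} adapts a dyadic count that they use for a different purpose, the waterfall theorem. These ingredients are proved again below, and no result of their paper is assumed.

Error bounds in terms of a residual and a logarithmic norm, which for a Hessian is its largest eigenvalue, go back to Dahlquist and Lozinskii; see Section~I.10 of \citet{HNW93}. \citet{Co71} retains the quadratic term and obtains a Riccati equation, and Lemma~\ref{lem:perturb} is a time-integrated bound of this kind. \citet{HS98} study long-time numerical dynamics through an interpolant with small residual. Bounding the length of a gradient path by the increase of the function is an idea of \L ojasiewicz; see \citet{DK21} and \citet{GBR21} for quantitative forms.

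In mode clustering, Gr\"onwall comparisons with the population flow appear in \citet{AMP16} and \citet{AQ25,AQ26}. The second of these papers includes algorithms restricted to sample points. \citet{ACSW15} and \citet{CGW17} bound clustering errors near basin boundaries. These works concern positions and cluster labels rather than path lengths.

\section{Problem Setup and Background}

We write $\norm{\cdot}$ for the Euclidean and operator norms, $B(x,r)$ for an open ball, and $d(x,S)$ for the distance to a set, with $d(x,\emptyset)=\infty$. The observations $X_1,\dots,X_n$ are independent with distribution $P$ and density $p$ on $\R^d$. The norm $\norm{\cdot}_\infty$ is the supremum over the support $\C$. Our assumptions are numbered as in \citet{ZC26}.

\begin{assump}[Regular Morse density]\label{as:p}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $\C$ is compact, $\inf_{\C}p>0$, and $\mathrm{Leb}(\C\cap B(x,r))\gtrsim r^d$ uniformly over $x\in\C$ and small $r$.
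\item $p|_{\C}$ extends to a neighborhood of $\C$ as a $C^3$ function with bounded derivatives.
\item The critical points are finite in number, non-degenerate and interior to $\C$. No two local modes have the same height.
\item Solutions of $\gamma_x'=\nabla p(\gamma_x)$ with $\gamma_x(0)=x\in\C$ stay in $\C$ for $t\ge0$.
\end{enumerate}
\end{assump}

\subsection{Density Mode Clustering}

Each flow $\gamma_x$ converges to a critical point, which is a local mode for almost every $x$. The \emph{stable manifold} of a critical point is the set of $x\in\C$ whose flow converges to it. List the modes $\M=\{m_1,m_2,\dots\}$ by decreasing height. The stable manifold of $m_a$ is its \emph{basin} $\C_a$, a relatively open subset of $\C$. Its relative boundary $\partial\C_a$ is the \emph{separatrix}. Put
\[
\C_a\ominus\delta=\{x\in\C_a:d(x,\partial\C_a)\ge\delta\},\qquad L(x)=\int_0^\infty\norm{\nabla p(\gamma_x(t))}\,dt .
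\]

\subsection{Gradient-Guided Density Peak Clustering}

Let $\hat p$ and $\hat g$ estimate $p$ and $\nabla p$, and let $\eta_n>0$ be a step size. Points are ranked by $\hat p$, and a fixed ordering of the observations breaks all ties. The GGDPC update $\hat\Phi_n(y)$ is the observation closest to $y+\eta_n\hat g(y)$ among those ranked above $y$. The edge from $y$ has length $\hat w_n(y)=\norm{\hat\Phi_n(y)-y}$. If no observation ranks above $y$, the update is undefined and $\hat w_n(y)=\infty$.

The \emph{GGDPC path} from $x$ is $Y_0=x$, $Y_{k+1}=\hat\Phi_n(Y_k)$. It never repeats a vertex, so it is finite. For $x\in\C_a$, let $\hat T_n$ be the first $k$ for which $\hat\Phi_n(Y_k)$ is undefined or outside $\C_a$, and set
\[
\hat L_n(x)=\sum_{k<\hat T_n}\norm{Y_{k+1}-Y_k}.
\]

\begin{assump}[Differentiability of the density estimator]\label{as:phat}
On a fixed neighborhood of $\C$, $\hat p$ is $C^2$, $\hat g=\nabla\hat p$, and the derivatives of $\hat p$ of order at most two are uniformly $O_P(1)$.
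\end{assump}

The rates below are expressed through
\[
q_n=\Big(\frac{\log n}{n}\Big)^{1/d},\qquad s_n=\norm{\hat g-\nabla p}_\infty,\qquad \epsilon_n=\frac{q_n}{\eta_n}+s_n .
\]

\section{Stability of GGDPC Paths}

\begin{assump}[Normal repulsion from the separatrix]\label{as:sep}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item $\partial\C_a$ is the union of the stable manifolds of finitely many saddles, each with exactly one positive Hessian eigenvalue.
\item Near each of its non-critical points $z$, $\partial\C_a$ is a $C^2$ hypersurface with unit normal $\nu(z)$. For some $r_{\mathcal S}>0$, a point of $\C_a$ that is within $r_{\mathcal S}$ of $\partial\C_a$ and has such a $z$ as a closest point projects uniquely onto $z$, along the normal.
\item For some $\rho_{\mathcal S}>0$, we have $\nu(z)^T\nabla^2p(z)\nu(z)\ge\rho_{\mathcal S}$ on $\partial\C_a$ outside sufficiently small fixed neighborhoods of the saddles.
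\end{enumerate}
\end{assump}

\begin{theorem}[Stability of the GGDPC path length]\label{thm:main}
Let Assumptions~\ref{as:p}--\ref{as:sep} hold, and let $\delta_n\in(0,1]$ be deterministic. Suppose that $\eta_n+q_n/\eta_n=o(\delta_n)$, $s_n=o_P(\delta_n)$, $\norm{\hat p-p}_\infty=o_P(1)$ and $\norm{\nabla^2\hat p-\nabla^2p}_\infty=o_P(1)$. Then
\[
\sup_{x\in\C_a\ominus\delta_n}|\hat L_n(x)-L(x)|=O_P(R_n),\qquad
R_n:=\frac{\eta_n+\epsilon_n}{\delta_n}+\epsilon_n|\log\epsilon_n|+\frac{q_n\log n}{\eta_n^{d+1}} .
\]
\end{theorem}

Appendix~\ref{app:main} contains the whole proof. Theorem~8 of \citet{ZC26} asserts the rate
\begin{equation}\label{eq:ZC}
\frac{q_n}{\eta_n}\Big|\log\frac{q_n}{\eta_n}\Big|+\frac{q_n}{\eta_n\delta_n}+\frac{\eta_n}{\delta_n}+\frac{q_n\log n}{\eta_n^{d+1}}+\frac{s_n}{\delta_n}
\end{equation}
on the smaller set $\C_a\ominus(2\delta_n/C_{\mathcal S})$, where $C_{\mathcal S}\in(0,1)$ is a constant. It assumes in addition $C^1$-linearizability at the saddles, $q_n\log n=o(\eta_n^{d+1})$ and $\delta_n|\log(q_n/\eta_n)|=O(1)$. Since $|\log\epsilon_n|\le|\log(q_n/\eta_n)|$ when $\epsilon_n\le1$, the last condition makes $R_n$ at most a constant times \eqref{eq:ZC}. Their oracle result, Theorem~7, is the case $\hat p=p$. There $s_n=0$ and $R_n$ equals \eqref{eq:ZC}.

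\begin{remark}
The words ``along the normal'' in Assumption~\ref{as:sep}(b) are automatic unless $z$ lies on the edge of the support. Zhang and Chen use this property without stating it when they construct $C_{\mathcal S}$, which is defined by requiring that flows from $\C_a\ominus r$ stay in $\C_a\ominus C_{\mathcal S}r$ for all small $r$. We use it only to prove inequality~\eqref{eq:dist}, a weak form of that requirement. Their two theorems, whose statements involve $C_{\mathcal S}$, therefore follow from our proof however (b) is read at the edge.
\end{remark}

\section{Convergence Under the Other Criteria}\label{sec:other}

Let $\mathcal U_j=\{x\in\C:p(x)>p(m_j)\}$ and $\psi_j=d(m_j,\mathcal U_j)$, so that $\psi_1=\infty$. At a threshold $\lambda$, the cluster centers $\hat\M_\lambda=\{X_i:\hat w_n(X_i)>\lambda\}$ estimate $\M_\lambda=\{m_j:\psi_j>\lambda\}$. The edges $X_i\to\hat\Phi_n(X_i)$ form a tree $G$, and deleting those longer than $\lambda$ gives the clusters.

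Let $\hat\omega$ and $\omega$ be the fractions of pairs of observations that share a cluster and a basin, respectively. Let $\omega_{\ne}$ be the fraction that share one but not the other. The adjusted Rand index is given by
\[
1-\mathrm{ARI}=\frac{\omega_{\ne}}{\omega(1-\hat\omega)+\hat\omega(1-\omega)} .
\]

\begin{assump}[Non-degenerate modal projection]\label{as:proj}
For $j\ge2$, $m_j$ has a unique closest point $z_j$ in $\overline{\mathcal U}_j$, and the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $z_j$ lies in a basin $\C_{\pi(j)}$, and $z_j-m_j=\theta_j\nabla p(z_j)$ with $\theta_j>0$.
\item $I-\theta_j\nabla^2p(z_j)$ is positive definite on the orthogonal complement of $\nabla p(z_j)$.
\item $z_j$ is interior to $\C$ and is joined to $m_j$ by a curve of finite length in $\C$.
\end{enumerate}
\end{assump}

Part (c) is not listed by \citet{ZC26}. We state it because their argument, like ours, perturbs $z_j$ freely and integrates $\hat g-\nabla p$ from the mode to $z_j$.

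Let $G_{\M}$ be the tree on $\M$ with edges $m_j\to m_{\pi(j)}$ of weight $\psi_j$. The dendrogram of a weighted tree is encoded by the ultrametric that assigns to two vertices the largest weight on the path between them. Write $d_{\rm den}$ for the Gromov--Hausdorff distance between the ultrametrics of $G$ and $G_{\M}$, that is, half the least distortion of a correspondence between their vertex sets.

The graph distance $\hat d_G(x)$ is the distance from $x$ to its nearest observation plus the length of the path from there to the root of $G$. Its population version is $\bar d_G=L$ on $\C_1$ and, recursively, $\bar d_G=L+\psi_j+\bar d_G(z_j)$ on $\C_j$. The waterfall measure $\hat Q_n$ is the empirical distribution of the points $(\hat d_G(X_i),\hat p(X_i))$, and $Q$ is the law of $(\bar d_G(X_1),p(X_1))$.

\begin{theorem}[Consistency of GGDPC]\label{thm:other}
Let Assumption~\ref{as:p} hold, with $\eta_n=o(1)$ and $s_n+\norm{\hat p-p}_\infty=o_P(1)$. In (b)--(d), let also Assumption~\ref{as:phat} hold, with $q_n=o(\eta_n)$.
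\begin{enumerate}[label=(\alph*)]
\item Fix $\lambda>0$ different from every $\psi_j$. Then $|\hat\M_\lambda|=|\M_\lambda|$ with probability tending to one, and the Hausdorff distance between these sets is $O_P(q_n+\norm{\hat p-p}_\infty^{1/2})$. Under Assumption~\ref{as:phat}, it is also $O_P(q_n+s_n)$.
\item If $|\M|\ge2$, every basin satisfies Assumption~\ref{as:sep}, and $\lambda\in(0,\min_j\psi_j)$ is fixed, then $1-\mathrm{ARI}=O_P(\eta_n+\epsilon_n)$.
\item If Assumption~\ref{as:proj} holds and $\norm{\nabla^2\hat p-\nabla^2p}_\infty=o_P(1)$, then $d_{\rm den}=O_P(\eta_n+\sqrt{q_n}+s_n)$.
\item If Assumption~\ref{as:proj} holds and every basin satisfies the hypotheses of Theorem~\ref{thm:main}, then $|\hat d_G-\bar d_G|=O_P(R_n)$ uniformly over the points of $\C$ at distance at least $\delta_n$ from all separatrices. If also $q_n\log n=o(\eta_n^{d+1})$, then the Wasserstein-1 distance satisfies
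\[
\mathrm{Wass}_1(\hat Q_n,Q)=O_P\big(R_n+\delta_n+\norm{\hat p-p}_\infty+n^{-1/2}\log n\big).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:other}. These statements give the rates in Theorems~1, 2, 5, 9 and~10 of \citet{ZC26}. Because $\sqrt{q_n}\le\eta_n+q_n/\eta_n$, part (c) also removes the slowly diverging factor from their dendrogram rate.

\section{Discussion}

The proof separates the algorithm from the geometry of the basin. The algorithm determines the residual of a curve, and the geometry determines the factor $A(x)$ by which that residual is amplified. We mention one open point about each.

\textbf{1. General separatrices.} Proposition~\ref{prop:track} does not use Assumption~\ref{as:sep}. For basins with other boundary structures, such as flow lines between saddles, a uniform rate would follow from any bound on $A$ near the boundary.

\textbf{2. The modal term.} The last term of $R_n$ charges the path for every observation near the mode. Remark~\ref{rem:core} improves it to $q_n\log n/\eta_n^{d}$. We do not know its true order.

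\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We fix conventions, prove four lemmas, and combine them. The subscript $n$ is dropped throughout.

\subsection{Conventions}

\textbf{The density.} After a cutoff away from $\C$, the extension of $p$ is $C^3$ on $\R^d$ with bounded derivatives. Critical points always mean those in $\C$. Let $3\mu$ be the smallest absolute value of a Hessian eigenvalue at a critical point. Choose $r_0$ so that the balls $B(c,2r_0)$ around the critical points $c$ are disjoint and contained in $\C$, with $\norm{\nabla^2p-\nabla^2p(c)}\le\mu$ on each. Lemma~\ref{lem:amp} places a further upper bound on $r_0$, depending only on $p$. Write $B_c$ for the closed ball of radius $r_0$ around $c$. Then
\begin{equation}\label{eq:morse}
\norm{\nabla p(y)-\nabla p(z)}\ge2\mu\norm{y-z}\ \text{ for }y,z\in B_c,\qquad \norm{\nabla p}\gtrsim1\ \text{ on }\C\setminus\textstyle\bigcup_cB_c .
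\end{equation}
For the mode $m=m_a$ we have $\nabla^2p\preceq-2\mu I$ on $B_m$, so $B_m$ is forward invariant and lies in $\C_a$. Every flow from $\C_a\setminus B_m$ climbs to the sphere bounding $B_m$. Hence
\begin{equation}\label{eq:gap}
p(y)\le p(m)-\mu\min\{\norm{y-m},r_0\}^2\qquad\text{for }y\in\C_a .
\end{equation}

\textbf{The sample.} Let $\zeta=C_0q$ for a large constant $C_0$. With probability tending to one,
\begin{equation}\label{eq:sample}
\begin{gathered}
\text{every point of $\C$ is within $\zeta$ of an observation, and}\\
\text{every ball of radius $r\ge\zeta$ contains $O(nr^d)$ observations.}
\end{gathered}
\end{equation}
Indeed, cover $\C$ by the $O(n)$ balls of radius $\zeta/2$ around a maximal $\zeta/2$-separated subset. Each has mass between $2\log n/n$ and $O(\log n/n)$. By Chernoff's bound and a union bound, all of them contain between one and $O(\log n)$ observations with probability tending to one. A ball of radius $r\ge\zeta$ meets $O((r/\zeta)^d)$ of them.

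We work on an event on which \eqref{eq:sample} holds, each quantity assumed to be $o_P(1)$ is bounded by a deterministic null sequence, and a constant $M\ge1$ bounds the derivatives of $p$ up to order three and of $\hat p$ up to order two. For large $M$ and $n$, its probability is as close to one as we wish. The rest of this appendix is deterministic. We take $n$ large, and no constant depends on $n$, the sample or the starting point. Put
\[
b=8\zeta/\eta,\qquad \beta=b+s\asymp\epsilon .
\]
The standing hypotheses are Assumptions~\ref{as:p} and~\ref{as:phat} and $\eta+\beta+\norm{\hat p-p}_\infty\to0$. We say explicitly when we use Assumption~\ref{as:sep} or the bound
\begin{equation}\label{eq:H}
\norm{\nabla^2\hat p-\nabla^2p}_\infty\le\mu .\tag{H}
\end{equation}

\subsection{Supporting Lemmas}

\begin{lemma}[One update]\label{lem:step}
If $y\in\C$ and $r:=\norm{\hat g(y)}\ge b$, then $\hat\Phi(y)$ is defined, and
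\[
\norm{\hat\Phi(y)-y-\eta\hat g(y)}\le\zeta+C\eta(\eta+s)r\le\eta r/4,\qquad \hat p(\hat\Phi(y))\ge\hat p(y)+\eta r^2/2 .
\]
\end{lemma}

\begin{proof}
Let $y^+=y+\eta\hat g(y)$. If $y$ lies in some $B_c$, then $y^+\in\C$. Otherwise $r\gtrsim1$, and $y^+$ is within $O(\eta(\eta+s))$ of $\gamma_y(\eta)\in\C$. In both cases, any observation $X$ nearest to $y^+$ satisfies $\norm{X-y^+}\le\zeta+C\eta(\eta+s)r$. This is at most $\eta r/4$ because $\zeta\le\eta r/8$. Taylor's formula gives $\hat p(X)-\hat p(y)\ge\frac34\eta r^2-M\eta^2r^2\ge\eta r^2/2$. So every such $X$ ranks above $y$, and $\hat\Phi(y)$ is one of them.
\end{proof}

\begin{lemma}[Dyadic count]\label{lem:count}
The function $L$ is bounded on $\C$. Any GGDPC path has $O(|\log\beta|/\eta)$ vertices with $\norm{\hat g}\ge\beta$, and for every $\bar r>0$,
\begin{equation}\label{eq:count}
\sum_{k:\ \beta\le\norm{\hat g(Y_k)}\le\bar r}\eta\norm{\hat g(Y_k)}\lesssim\bar r .
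\end{equation}
Under \eqref{eq:H}, the same holds with $b$ in place of $\beta$.
\end{lemma}

\begin{proof}
Let $V_r=\{y\in\C:\norm{\hat g(y)}<2r\}$. If $r\ge s$, then \eqref{eq:morse} shows that each $V_r\cap B_c$ has diameter $O(r)$. Under \eqref{eq:H} this is true for all $r$, since then $\norm{\hat g(y)-\hat g(z)}\ge\mu\norm{y-z}$ on $B_c$. By Taylor's formula, $\hat p$ varies by $O(r^2)$ on $V_r\cap B_c$. If $V_r$ is not covered by the balls $B_c$, then $r\gtrsim1$ and $\hat p$ varies by $O(r^2)$ on all of $\C$. Thus $\hat p(V_r)$ is covered by $O(1)$ intervals of length $O(r^2)$.

For $r\ge b$, Lemma~\ref{lem:step} shows that the values of $\hat p$ at the vertices with $r\le\norm{\hat g}<2r$ are at least $\eta r^2/2$ apart. So there are $O(1/\eta)$ such vertices. Summing over $r=2^l\beta$, or over $r=2^lb$, proves the claims about paths.

The same covering holds for $p$ and every $r>0$, and $(p\circ\gamma_x)'=\norm{\nabla p(\gamma_x)}^2$. A flow therefore spends time $O(1)$ in $\{r\le\norm{\nabla p}<2r\}$ and travels a distance $O(r)$ there. Summing over $r=2^{-l}M$ bounds $L$.
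\end{proof}

Let $\Lambda(y)$ be the largest eigenvalue of $\nabla^2p(y)$. For $x\in\C_a$, let $\tau(x)$ be the time at which $\gamma_x$ enters $B_m$, and define the \emph{amplification}
\[
A(x)=\exp\int_0^{\tau(x)}\max\{\Lambda(\gamma_x(t)),\mu\}\,dt\ \ge1 .
\]

\begin{lemma}[Length of an approximate flow]\label{lem:perturb}
Let $x\in\C_a$, and let $Y:[0,T]\to\R^d$ be a continuous, piecewise $C^1$ curve with $Y(T)\in\C$. Define its residual $f=\norm{Y'-\nabla p(Y)}$, and put
\[
\Delta=A(x)\big(\norm{Y(0)-x}+\sup f\big)+\int_0^Tf .
\]
There is a constant $\kappa_0>0$ such that $\Delta\le\kappa_0$ implies
\[
Y(T)\in\C_a\qquad\text{and}\qquad|\mathrm{length}(Y)+L(Y(T))-L(x)|\lesssim\Delta .
\]
\end{lemma}

\begin{proof}
Continue $Y$ by the exact flow after time $T$, so that $f=0$ there. Put
\[
D(t)=\norm{Y(t)-\gamma_x(t)},\qquad E(t)=\int_0^tD,\qquad K(\sigma,t)=\exp\int_\sigma^t\Lambda(\gamma_x) .
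\]
Expanding $\nabla p$ around $\gamma_x(t)$ gives $D'\le(\Lambda(\gamma_x)+MD)D+f$ almost everywhere. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
D(t)e^{-ME(t)}\le D(0)K(0,t)+\int_0^tf(\sigma)K(\sigma,t)\,d\sigma .
\end{equation}
After time $\tau=\tau(x)$ we have $\Lambda(\gamma_x)\le-\mu$. Hence $K(\sigma,t)\le e^{-\mu(t-\sigma)}$ if $\sigma\ge\tau$. If $\sigma<\tau$, the definition of $A$ gives $K(\sigma,t)\le A(x)e^{-\mu\sigma}e^{-\mu|t-\tau|}$. In both cases,
\[
\int_\sigma^\infty K(\sigma,t)\,dt\lesssim1+A(x)e^{-\mu\sigma}.
\]
The left side of \eqref{eq:gronwall} is the derivative of $-e^{-ME}/M$. Integrating over $t\ge0$ therefore yields
\[
1-e^{-ME(\infty)}\le C\Delta .
\]
If $C\Delta\le1/2$, then $E(\infty)\lesssim\Delta$. In particular $\liminf_{t\to\infty}D(t)=0$, so the flow from $Y(T)$ enters $B_m$, and $Y(T)\in\C_a$. The lengths of the continued curve and of $\gamma_x$ differ by at most
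\[
\int_0^\infty\norm{Y'-\gamma_x'}\le\int_0^\infty(f+MD)\lesssim\Delta .\qedhere
\]
\end{proof}

The last lemma uses the stable manifold theorem in the following form \citep[Section~9.2]{Te12}. Near a non-degenerate critical point $c$ there are $C^1$ graphs $W^s$ and $W^u$ over the negative and positive eigenspaces of $\nabla^2p(c)$, tangent to these spaces at $c$. The field $\nabla p$ is tangent to both graphs. Points of $W^s$ flow to $c$, and any point whose backward orbit stays sufficiently close to $c$ lies on $W^u$.

\begin{lemma}[Amplification near the separatrix]\label{lem:amp}
Under Assumption~\ref{as:sep}, $A\lesssim1/\delta$ on $\C_a\ominus\delta$, uniformly over $0<\delta\le1$.
\end{lemma}

\begin{proof}
Every critical point $c\ne m$ in $\overline{\C}_a$ is one of the saddles in Assumption~\ref{as:sep}(a), and its graph $W^s$ lies in $\partial\C_a$. Let $\rho$ be its positive eigenvalue, with unit eigenvector $v$.

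\textbf{Step 1: The cost of passing a saddle.} For $r_0$ small, write $y\in B_c$ as $y=z+u_c(y)v$ with $z\in W^s$. The function $u=u_c$ is $C^1$ and has no zero in $\C_a$. It satisfies $|u(y)|\lesssim\norm{y-c}$ and $\nabla u^Tv=1$. Also, $\nabla u(y)=\nabla u(z)$ is orthogonal to $\nabla p(z)$. Therefore
\[
\nabla u(y)^T\nabla p(y)=\nabla u(y)^T[\nabla p(y)-\nabla p(z)]=u(y)\big[\rho+O(\norm{y-c})\big].
\]
On $B_c$ we have $\mu\le\Lambda(y)=\rho+O(\norm{y-c})$ and $\norm{y-c}\lesssim\norm{\nabla p(y)}$. So $(\log|u|)'=\Lambda+O(\norm{\nabla p})$ along a flow in $B_c\cap\C_a$. The error term has a bounded integral because $L$ is bounded. Hence a stay in $B_c$ that begins at $y$ contributes a factor $O(1/|u_c(y)|)$ to $A$.

\textbf{Step 2: After a close passage, the mode is reached in bounded time.} We claim that, for some $r_1\in(0,r_0)$, a flow from $\C_a\cap B(c,r_1)$ enters $B_m$ within time $O(1)$ of first hitting the sphere bounding $B_c$. Otherwise there are $y_i\to c$ in $\C_a$ whose hitting points $y_i'$ converge to some $z$ and satisfy $\tau(y_i')\to\infty$. The function $\tau$ is locally bounded on $\C_a$ by continuity of the flow, so $z\in\partial\C_a$. The hitting times diverge, so the backward orbit of $z$ stays in $B_c$, and $z\in W^u$.

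For $r_0$ small, $\nabla p(z)$ is thus nearly parallel to $v$, and $\nabla^2p(z)$ is negative definite on its orthogonal complement. That complement contains $\nu(z)$, because the flow from $z$ stays in $\partial\C_a$. This contradicts Assumption~\ref{as:sep}(c), whose sufficiently small neighborhoods we take inside $B(c,r_0)$.

\textbf{Step 3: Conclusion.} Decrease $r_1$ so that no critical point outside $\overline{\C}_a$ is within $r_1$ of $\C_a$. For $x\in\C_a$, let $k$ be the first integer time at which $\gamma_x(k)\in B(c,r_1)$ for some critical point $c$. Outside these balls, $p(\gamma_y(1))-p(y)$ has a positive lower bound by compactness. So $k\le k_0$ for a constant $k_0$. If $c=m$, then $\tau(x)\le k_0$, and otherwise Steps 1 and 2 apply. Thus
\begin{equation}\label{eq:A}
A(x)\lesssim1\qquad\text{or}\qquad A(x)\lesssim1/|u_c(\gamma_x(k))| .
\end{equation}
In the second case put $h(t)=d(\gamma_x(t),\partial\C_a)$, so that $|u_c(\gamma_x(k))|\ge h(k)$. Suppose that the Lipschitz function $h$ is differentiable at $t$, with $h(t)<r_{\mathcal S}$. Let $z\in\partial\C_a$ be closest to $y=\gamma_x(t)$, and put $\nu=(y-z)/h(t)$. Either $z$ is critical or $\nu$ is normal to $\partial\C_a$, so $\nu^T\nabla p(z)=0$. Hence $h'(t)=\nu^T[\nabla p(y)-\nabla p(z)]\ge-Mh(t)$, which gives
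\begin{equation}\label{eq:dist}
h(k)\gtrsim\min\{h(0),1\}.
\end{equation}
Together with \eqref{eq:A}, this proves the lemma.
\end{proof}

\subsection{Main Proof of Theorem~\ref{thm:main}}

We prove a bound for each starting point. It allows the path to start slightly away from $x$, which costs nothing and is useful in Appendix~\ref{app:other}.

\begin{proposition}\label{prop:track}
There is a constant $\kappa_1\in(0,1)$ with the following property. Let $x\in\C_a$ and $Y_0\in\C$ satisfy $\Theta:=A(x)(\norm{Y_0-x}+\eta+\beta)\le\kappa_1$. Then the GGDPC path from $Y_0$ stays in $\C_a$ up to a vertex $Y_N$ with $\norm{Y_N-m}\lesssim\beta$. Under \eqref{eq:H},
\[
|\hat L(Y_0)-L(x)|\lesssim\Theta+\beta|\log\beta|+nb^{d+1}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The path until the gradient is small.} Put $g_k=\norm{\hat g(Y_k)}$, and let $N$ be the first index with $g_N<\beta$. It exists because the path is finite and, by Lemma~\ref{lem:step}, cannot end sooner. Since $\norm{\nabla p(Y_N)}\le2\beta$, \eqref{eq:morse} gives a critical point $c$ within $\beta/\mu$ of $Y_N$. Let $Y$ be the polygon that runs through $Y_0,\dots,Y_N$, taking time $\eta$ per edge, and then goes to $c$ in unit time.

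By Lemma~\ref{lem:step}, the residual on the edge from $Y_k$, $k<N$, is at most
\[
\norm{(Y_{k+1}-Y_k)/\eta-\hat g(Y_k)}+s+M\norm{Y_{k+1}-Y_k}\lesssim\beta+\eta g_k .
\]
On the final segment it is $O(\beta)$. Hence $\sup f\lesssim\eta+\beta$, and Lemma~\ref{lem:count} gives
\[
\int f\lesssim\beta(1+N\eta)+\eta\sum_{k<N}\eta g_k\lesssim\beta|\log\beta|+\eta .
\]
For small $\kappa_1$, Lemma~\ref{lem:perturb} applies to $Y$ and to each initial piece ending at a vertex. It shows that $Y_0,\dots,Y_N$ and $c$ lie in $\C_a$. Thus $c=m$ and $N\le\hat T$. Since $L(m)=0$, it also gives
\begin{equation}\label{eq:head}
\Big|\sum_{k<N}\norm{Y_{k+1}-Y_k}-L(x)\Big|\lesssim\Theta+\beta|\log\beta| .
\end{equation}

\textbf{Step 2: The rest of the path.} For $N\le k\le\hat T$ we have $p(Y_k)\ge p(Y_N)-2\norm{\hat p-p}_\infty=p(m)-o(1)$. By \eqref{eq:gap},
\begin{equation}\label{eq:tail}
\max_{N\le k\le\hat T}\norm{Y_k-m}=o(1).
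\end{equation}
Now assume \eqref{eq:H}. Then $\nabla^2\hat p\preceq-\mu I$ on $B_m$, and Taylor's formula gives
\begin{equation}\label{eq:concave}
\norm{z-y}\le2\norm{\hat g(y)}/\mu\qquad\text{whenever }y,z\in B_m\text{ and }\hat p(z)\ge\hat p(y).
\end{equation}
Taking $y=Y_N$ shows that $g_k\lesssim\beta$ for $N\le k<\hat T$. The edges in this range with $g_k\ge b$ have total length $O(\beta)$, by Lemmas~\ref{lem:step} and~\ref{lem:count}. By \eqref{eq:concave}, each edge with $g_k<b$ has length at most $2b/\mu$, and all of them end within $2b/\mu$ of the start of the first one. There are $O(nb^d)$ such edges by \eqref{eq:sample}. So the rest of the path has length $O(\beta+nb^{d+1})$, which we add to \eqref{eq:head}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y_0=x\in\C_a\ominus\delta$. Lemma~\ref{lem:amp} gives $\Theta\lesssim(\eta+\beta)/\delta\to0$ uniformly in $x$, and \eqref{eq:H} holds for large $n$. Apply Proposition~\ref{prop:track}, and note that $\beta\asymp\epsilon$ and $nb^{d+1}\asymp q\log n/\eta^{d+1}$.
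\end{proof}

\section{Proof of Theorem~\ref{thm:other}}\label{app:other}

We keep the conventions above, and let $\hat m_j$ be the highest-ranked observation in $B_{m_j}$. Limits are taken along arbitrary sequences of samples in the events fixed there, so the resulting bounds are uniform. The localization of $\hat m_j$ and the final reductions in parts (b)--(d) follow \citet{ZC26}.

\subsection{Edge Lengths}

If an observation $X$ ranks above $y$, the definition of $\hat\Phi$ gives
\begin{equation}\label{eq:edge}
\hat w(y)\le\norm{X-y}+2\eta\norm{\hat g(y)} .
\end{equation}

\begin{lemma}[Sample modes]\label{lem:modes}
Assume only Assumption~\ref{as:p} and $\eta+s+\norm{\hat p-p}_\infty\to0$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\norm{\hat m_j-m_j}\lesssim q+\norm{\hat p-p}_\infty^{1/2}$. Under Assumption~\ref{as:phat}, also $\norm{\hat m_j-m_j}\lesssim q+s$.
\item $\hat w=o(1)$ uniformly over the observations other than the $\hat m_j$.
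\item $\hat w(\hat m_j)\to\psi_j$. For $j\ge2$, each limit point of $\hat z_j:=\hat\Phi(\hat m_j)$ is a point of $\overline{\mathcal U}_j$ closest to $m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be an observation within $\zeta$ of $m_j$. By \eqref{eq:gap} and $\hat p(\hat m_j)\ge\hat p(X)$,
\[
\mu\norm{\hat m_j-m_j}^2\le M\zeta^2+(\hat p-p)(\hat m_j)-(\hat p-p)(X).
\]
The last difference is at most $2\norm{\hat p-p}_\infty$. Under Assumption~\ref{as:phat}, it is also at most $s(\norm{\hat m_j-m_j}+\zeta)$. This proves (a).

Let observations $y_n$ converge to $y$ along a subsequence. If $y'\in\C$ and $p(y')>p(y)$, the observation nearest to $y'$ eventually ranks above $y_n$. So $\limsup\hat w(y_n)\le\norm{y'-y}$ by \eqref{eq:edge}. In particular, $\limsup\hat w(\hat m_j)\le\psi_j$. By Assumption~\ref{as:p}(c,d), every local maximizer of $p$ on $\C$ belongs to $\M$. Hence $\hat w(y_n)\to0$ if $y\notin\M$. If $y=m_j$ and $y_n\ne\hat m_j$, use \eqref{eq:edge} with $X=\hat m_j$. This proves (b).

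A limit point $z$ of $\hat\Phi(\hat m_j)$ satisfies $\norm{z-m_j}\ge r_0$ and $p(z)\ge p(m_j)$. It is not a second mode of height $p(m_j)$, so $z\in\overline{\mathcal U}_j$. This proves (c). For $j=1$, it shows that $\hat m_1$ is eventually the root of $G$.
\end{proof}

The standing hypotheses of Appendix~\ref{app:main} apply again in the next two lemmas.

\begin{lemma}[Non-modal edges]\label{lem:short}
Under \eqref{eq:H}, every observation $y$ other than the $\hat m_j$ satisfies $\hat w(y)\lesssim q+\eta\norm{\hat g(y)}$.
\end{lemma}

\begin{proof}
Outside the balls $B_c$, use Lemma~\ref{lem:step}. For $y\in B_c$, it suffices by \eqref{eq:edge} to find a higher-ranked observation within $O(\zeta)$. Put $r=\norm{\hat g(y)}$. If $r>5M\zeta$, an observation within $\zeta$ of $y+2\zeta\hat g(y)/r$ raises $\hat p$ by at least $\zeta r-\frac92M\zeta^2>0$.

Suppose that $r\le5M\zeta$. If $c=m_j$, take $\hat m_j$ and use \eqref{eq:concave}. Otherwise some unit vector $v$ satisfies $v^T\nabla^2\hat p\,v\ge\mu$ on $B(c,2r_0)$. An observation within $\zeta$ of $y+\ell\zeta v$ then raises $\hat p$ by at least $(\mu\ell^2/2-C\ell)\zeta^2$, which is positive for a large constant $\ell$.
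\end{proof}

\begin{remark}\label{rem:core}
In Step 2 of Proposition~\ref{prop:track}, no counted edge starts at $\hat m_a$, since every counted edge ends in $B_m$. By Lemma~\ref{lem:short}, the edges with $g_k<b$ and $k\ge1$ have length $O(q)$. The last term of $R_n$ can therefore be replaced by $qnb^d\asymp q\log n/\eta^d$.
\end{remark}

\begin{lemma}[Modal edges]\label{lem:proj}
Under Assumption~\ref{as:proj}, $\norm{\hat z_j-z_j}\lesssim\sqrt q+s$ for $j\ge2$.
\end{lemma}

\begin{proof}
Drop the index $j$, and put $g=\nabla p(z)\ne0$ and $H=\nabla^2p(z)$. By Lemma~\ref{lem:modes}, $\hat z\to z$ and $m^+:=\hat m+\eta\hat g(\hat m)=m+O(q+s)$. Since $p(z)=p(m)$, integrating $\hat g-\nabla p$ along the curve from $m$ to $z$ gives $\hat p(z)-\hat p(\hat m)=O(q+s)$. Moving from $z$ a distance $O(q+s)$ parallel to $g$, we reach a point of $\C$ where $\hat p=\hat p(\hat m)+2M\zeta$. An observation $X$ within $\zeta$ of it satisfies
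\[
X=z+O(q+s),\qquad \hat p(\hat m)<\hat p(X)\le\hat p(\hat m)+3M\zeta .
\]
With $\xi=\hat z-X\to0$, it follows that $\norm{\hat z-m^+}^2\le\norm{X-m^+}^2$ and $p(\hat z)-p(X)\ge-3M\zeta-s\norm\xi$. Suppose that $\norm\xi/(\sqrt q+s)\to\infty$ along a subsequence. Expanding the two inequalities gives
\[
\theta g^T\xi+\tfrac12\norm\xi^2\le o(\norm\xi^2),\qquad g^T\xi+\tfrac12\xi^TH\xi\ge-o(\norm\xi^2).
\]
Hence $g^T\xi=O(\norm\xi^2)$ and $\xi^T(I-\theta H)\xi\le o(\norm\xi^2)$. A limit point of $\xi/\norm\xi$ contradicts Assumption~\ref{as:proj}(b).
\end{proof}

\subsection{Main Proof of Theorem~\ref{thm:other}}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:modes}.

\textbf{Step 1: Where paths end.} In Proposition~\ref{prop:track}, suppose that $Y_0$ is an observation. Then
\begin{equation}\label{eq:end}
Y_{\hat T}=\hat m_a .
\end{equation}
Otherwise \eqref{eq:tail} and Lemma~\ref{lem:modes}(b) would place $\hat\Phi(Y_{\hat T})$ in $B_m\subset\C_a$. This argument does not use \eqref{eq:H}.

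\textbf{Step 2: Few observations have large amplification.} Let every basin satisfy Assumption~\ref{as:sep}. The set $\{y\in B_c:|u_c(y)|\le t\}$ has volume $O(t)$ by Fubini's theorem. The maps $x\mapsto\gamma_x(k)$, $k\le k_0$, have Lipschitz inverses. So \eqref{eq:A} gives $P(A>1/t)\le Ct$ for all $t>0$. By Chebyshev's inequality, the probability that more than $2Cnt$ observations have $A>1/t$ is at most $1/(Cnt)$. Sum this over $t=2^l\sqrt q$, $l\ge0$, and use $n\sqrt q\to\infty$. With probability tending to one,
\begin{equation}\label{eq:few}
\#\{i:A(X_i)>1/t\}\lesssim nt\qquad\text{for all }t\ge\sqrt q .
\end{equation}

\textbf{Step 3: The ARI.} By Lemma~\ref{lem:modes}, the centers are exactly the $\hat m_j$. By \eqref{eq:end}, an observation in $\C_a$ with $A\le\kappa_1/(\eta+\beta)$ is assigned to $\hat m_a$. Since $\eta+\beta\ge\sqrt q$, \eqref{eq:few} gives $|\hat\omega-\omega|\le\omega_{\ne}\lesssim\eta+\beta$. Also $\omega\to\sum_aP(\C_a)^2\in(0,1)$ in probability. This proves (b).

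\textbf{Step 4: The dendrogram.} By Lemma~\ref{lem:proj}, Proposition~\ref{prop:track} applies with $x=z_j$ and $Y_0=\hat z_j$. By \eqref{eq:end}, the first sample mode on the path from $\hat z_j$ is $\hat m_{\pi(j)}$. So contracting the non-modal edges of $G$ gives the tree $G_{\M}$. The contracted edges have length $O(q+\eta)$ by Lemma~\ref{lem:short}. The others have length $\psi_j+O(\sqrt q+s)$ by Lemmas~\ref{lem:modes} and~\ref{lem:proj}. The contraction map is thus a correspondence of distortion $O(\eta+\sqrt q+s)$, which proves (c).

\textbf{Step 5: The graph distance.} Let $A(x)\lesssim1/\delta$. Split the path from the observation nearest to $x$ at its modal edges. Apply Proposition~\ref{prop:track} and \eqref{eq:end} to the first piece with reference point $x$, and to the piece starting at $\hat z_j$ with reference point $z_j$. All initial errors are $O(\sqrt q+s)=O(\eta+\beta)$. So each piece and each modal edge matches its term in $\bar d_G(x)$ up to $O(R_n)$. The basins are dense in $\C$, so a point at distance at least $\delta$ from all separatrices lies in some $\C_a\ominus\delta$. Lemma~\ref{lem:amp} now gives the first claim of (d).

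\textbf{Step 6: The waterfall.} On any path, the edges from vertices with $\norm{\hat g}\ge b$ have total length $O(1)$ by Lemmas~\ref{lem:step} and~\ref{lem:count}. The other vertices lie in $O(1)$ sets of diameter $O(b)$, as in the proof of Lemma~\ref{lem:count}. By \eqref{eq:sample} and Lemma~\ref{lem:short}, their edges have total length $O(1+qnb^d)=O(1)$. Thus $\hat d_G$ is bounded, and so is $\bar d_G$. Use Step 5 where $A\le1/\delta$ and \eqref{eq:few} elsewhere to get
\[
\frac1n\sum_{i=1}^n|\hat d_G(X_i)-\bar d_G(X_i)|\lesssim R_n+\delta .
\]
Let $Q_n$ be the empirical distribution of the points $(\bar d_G(X_i),p(X_i))$. Matching equal indices gives $\mathrm{Wass}_1(\hat Q_n,Q_n)\lesssim R_n+\delta+\norm{\hat p-p}_\infty$. Finally, the empirical distribution of $n$ independent draws from a compactly supported law on $\R^2$ is at expected Wasserstein-1 distance $O(n^{-1/2}\log n)$ from that law \citep[Theorem~1]{FG15}. Applying this to $Q_n$ and $Q$ completes (d).
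\end{proof}

\end{document}
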